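\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\an}{{\mathrm{an}}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Descent of similarity]{A short proof of the descent of similarity
for quadratic and symmetric bilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffmann showed that if two quadratic forms over a field $F$ of
characteristic $2$, singular or not, are similar with factor $\lambda$
over an extension of odd degree, then they are similar over $F$ with
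factor $N_{F(\lambda)/F}(\lambda)$. We deduce this from the Witt
decomposition and the Artin-Springer theorem by one dimension count.
The proof needs no transfers, treats singular and nonsingular forms
alike, and works in every characteristic. We also give short proofs of
Hoffmann's two companion theorems: the descent of similarity along
separable extensions for symmetric bilinear and totally singular
quadratic forms in characteristic $2$, and Scharlau's norm principle
for arbitrary quadratic and symmetric bilinear forms.
\end{abstract}

\maketitle

\section{Introduction}

By the Artin-Springer theorem \cite{sp}, a quadratic form over a field
$F$ that has a nontrivial zero in an extension $L$ of odd degree has one
in $F$. It follows that isometry of quadratic forms descends from $L$ to
$F$. Similarity is more delicate, because the factor $\lambda$ in an
isometry $\phi_L\cong\lambda\psi_L$ need not lie in $F$.

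In characteristic not $2$, the descent of similarity is obtained from
Scharlau's transfer on Witt rings, see Sivatski \cite[Prop.~1.1]{si} and
Black and Qu\'eguiner-Mathieu \cite[p.~378]{bqm}. For arbitrary
quadratic forms in characteristic $2$, where Witt cancellation fails, it
is due to Hoffmann \cite[Th.~6.5]{h}, in the precise form
$$\phi_L\cong\lambda\psi_L\quad\Longrightarrow\quad
\phi\cong N_{F(\lambda)/F}(\lambda)\,\psi .$$
He applies the transfer separately to the nonsingular and the totally
singular part. To control the second, he uses the structure of the
similarity factors of a totally singular form, descent of isometry along
separable extensions, a Galois argument on the coefficients of the
minimal polynomial of $\lambda$, and a recursion for the values of the
transfer functional. Gille and Neher \cite[\S~10]{gn} have recently
treated regular forms over semilocal rings; for arbitrary forms in
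characteristic $2$ they refer to \cite{h}, and we know of no other proof
in that generality.

Our proof (Theorem \ref{odd}) uses none of these tools. It quotes only
the Witt decomposition and the Artin-Springer theorem, both of which are
needed in \cite{h} as well. For anisotropic forms, we solve a system of
linear equations to find polynomial vectors $v,w$ for which
$\phi(v)-X\psi(w)$ is a \emph{constant} multiple of the minimal
polynomial of $\lambda$. The required similitude over $F$ then sends the
top coefficient of $w$ to the constant coefficient of $v$
(Lemma \ref{key}). Descent of isometry turns out to be a special case.

The ingredients of this lemma have classical sources. The parity
argument for degrees is the one in Springer's proof. Reading off a norm
from the constant term of a polynomial identity occurs in the proof of
Knebusch's norm principle \cite[Ch.~VII, Th.~5.1]{lam}. Cutting off
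polynomials at half the degree of the extension underlies Scharlau's
computation of the transfers of $\qf{1}$ and $\qf{\lambda}$
\cite[Lemmas 20.9, 20.12]{ekm}, and the dimension count is the usual one
for Pad\'e approximants. What we add is to impose these degree bounds on
the graph of the given similitude, which produces a similitude over $F$
instead of a relation between Witt classes.

There are two further main results in \cite{h}, and we reprove both. The
first \cite[Th.~5.2]{h} says that in characteristic $2$, similarity of
bilinear forms and of totally singular quadratic forms descends along
all separable algebraic extensions. We obtain it in Theorem \ref{sep} by
taking the trace of a similitude. The description of annihilators of
Pfister forms in the Witt ring, on which the original proof depends, is
replaced by a few lines of linear algebra (Lemma \ref{sum}). The second
\cite[Th.~7.3]{h} is Scharlau's norm principle for arbitrary forms, our
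Theorem \ref{snp}. For quadratic forms, it is another consequence of
Lemma \ref{key}.

The standard facts we need are stated in \S~2. Extensions of odd degree
are the subject of \S~3, separable extensions that of \S~4; these two
sections are independent of each other. The norm principle follows in
\S~5.

\section{Definitions and standard facts}

Our general reference is \cite{ekm}. The field $F$ has arbitrary
characteristic unless we say otherwise. All forms are
finite-dimensional, and quadratic forms may be singular. Bilinear forms
are symmetric and nondegenerate. The latter is no restriction, as the
radical of a bilinear form splits off and is compatible with scaling and
with field extensions. For a bilinear form $\phi$ we abbreviate
$\phi(x,x)$ to $\phi(x)$. A form $\phi$ of either kind is anisotropic if
$\phi(x)\neq 0$ for all $x\neq 0$.

Let $\phi$ and $\psi$ be forms of the same kind on $V$ and $W$. A
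\emph{similitude} from $\psi$ to $\phi$ with factor $c\in F^*$ is a
linear bijection $g:W\to V$ with $\phi(gx)=c\psi(x)$ in the quadratic
case and $\phi(gx,gy)=c\psi(x,y)$ in the bilinear case. One exists
exactly when $\phi\cong c\psi$, and the forms are then called similar.
The group $G(\phi)=\{c\in F^*\mid \phi\cong c\phi\}$ contains $F^{*2}$.

Write $\HH$ for the quadratic form $xy$ and $\qf{0}$ for the
one-dimensional zero form. The next two theorems hold for all quadratic
forms.

\begin{theorem}[Witt decomposition, {\cite[Th.~8.5]{ekm}}]\label{witt}
Every quadratic form $\phi$ can be written as
$\phi\cong\phi_\an\perp (i\times\HH)\perp (j\times\qf{0})$ with
$\phi_\an$ anisotropic. The pair $(i,j)$ and the isometry class of
$\phi_\an$ are determined by $\phi$.
\end{theorem}

\begin{theorem}[Artin-Springer, {\cite[Cor.~18.5]{ekm}}]\label{springer}
If $\phi$ is an anisotropic quadratic form over $F$ and $[L:F]$ is odd,
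then $\phi_L$ is anisotropic.
\end{theorem}

Call $(i,j)$ the \emph{type} of $\phi$. Scaling does not change the
isometry class of $\HH$ or $\qf{0}$, so for $c\in F^*$ we have
\begin{equation}\label{type}
\phi\cong c\psi\quad\Longleftrightarrow\quad
\phi,\psi\mbox{ have the same type and }\phi_\an\cong c\psi_\an .
\end{equation}
In particular, $G(\phi)=G(\phi_\an)$ for every quadratic form $\phi$.

The rest of this section is not used in \S~3. Let $\chr(F)=2$. A
quadratic form is totally singular if it is an additive map. For a
bilinear form $\phi$, the map $x\mapsto\phi(x)$ is additive too. In both
cases, the set $D(\phi)$ of all values $\phi(x)$, including $0$, is an
$F^2$-subspace of $F$. Let $\MM(c)$ be the bilinear form with Gram
matrix $\left(\begin{smallmatrix}0&1\\1&c\end{smallmatrix}\right)$. By
\cite[Th.~1.27]{ekm}, every bilinear form has a decomposition
\begin{equation}\label{bilwitt}
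\phi\cong\phi_\an\perp\MM(c_1)\perp\ldots\perp\MM(c_m)
\end{equation}
with $\phi_\an$ anisotropic and unique up to isometry. The following
classification is well known, part (ii) being due to Milnor \cite{m}. We
include a proof for completeness.

\begin{prop}\label{class}
Let $\chr(F)=2$. Up to isometry,
\begin{enumerate}
\item[(i)] a totally singular quadratic form $\phi$ is determined by
$\dim\phi$ and $D(\phi)$;
\item[(ii)] a bilinear form $\phi$ is determined by $\dim\phi$,
$D(\phi)$ and $\phi_\an$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Take preimages of an $F^2$-basis $a_1,\ldots,a_k$ of $D(\phi)$
together with a basis of the subspace $\phi^{-1}(0)$. This is a basis in
which $\phi=a_1x_1^2+\ldots+a_kx_k^2$.

(ii) Let $e,e'$ be the standard basis of $\MM(c)$. The basis
$x^{-1}e,xe'$ shows that $\MM(c)\cong\MM(x^2c)$ for $x\in F^*$. For any
bilinear form $\rho$ and any vector $z$ in its space, we also have
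$\rho\perp\MM(c)\cong\rho\perp\MM(c+\rho(z))$: replace $e'$ by $e'+z$
and each vector $y$ in the space of $\rho$ by $y+\rho(y,z)e$. Hence the
$c_i$ in \eqref{bilwitt} matter only modulo $D(\phi_\an)$ and up to
elementary operations over $F^2$. So for given $\phi_\an$ and $m$, the
isometry class depends only on the span of the $c_i$ in
$F/D(\phi_\an)$, which is $D(\phi)/D(\phi_\an)$.
\end{proof}

\section{Similarity of quadratic forms over extensions of odd degree}

A quadratic form $\phi$ on $V$ extends to a map from
$V[X]=V\otimes F[X]$ to $F[X]$ that commutes with substituting a value
for $X$. For $v=v_0+v_1X+\ldots+v_kX^k$ with $v_i\in V$, we have
$$\phi(v)=\phi(v_0)+\ldots+\phi(v_k)X^{2k}.$$
Thus, if $\phi$ is anisotropic and $v\neq 0$, then $\phi(v)$ is a
nonzero polynomial of even degree.

\begin{lem}\label{key}
Let $K=F(\lambda)$ have finite degree $n$ over $F$, where
$\lambda\neq 0$, and let $a=N_{K/F}(\lambda)$. Let $\phi$ and $\psi$ be
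anisotropic quadratic forms over $F$ with $\phi_K\cong\lambda\psi_K$.
Then $\phi\cong a\psi$ if $n$ is odd, and $\phi\cong a\phi$ if $n$ is
even.
\end{lem}

\begin{proof}
Let $V$ and $W$ be the spaces of $\phi$ and $\psi$, both of dimension
$d$, and let $g:W_K\to V_K$ be a similitude with factor $\lambda$. Put
$r=\lfloor n/2\rfloor$ and $s=n-1-r$, so that $\{2r,2s+1\}=\{n-1,n\}$.
Consider the $F$-vector space
$$U=\bigl\{(v,w)\in V[X]\times W[X]\ \big|\
\deg v\leq r,\ \deg w\leq s,\ v(\lambda)=g(w(\lambda))\bigr\}.$$
The degree bounds define a space of dimension $(n+1)d$, and the last
condition is an $F$-linear equation in $V_K$, which has dimension $nd$
over $F$. Therefore $\dim U\geq d$.

Let $f$ be the minimal polynomial of $\lambda$ over $F$, so
$f(0)=(-1)^na$. For $(v,w)\in U$, the polynomial $\phi(v)-X\psi(w)$ has
degree at most $n$ and vanishes at $\lambda$. Hence
\begin{equation}\label{identity}
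\phi(v)-X\psi(w)=c\,f\qquad\mbox{with } c=c(v,w)\in F.
\end{equation}
If $(v,w)\neq(0,0)$, then $c\neq 0$. Indeed, by anisotropy, $\phi(v)$ is
nonzero of even degree unless $v=0$, and $X\psi(w)$ is nonzero of odd
degree unless $w=0$.

Let $n$ be odd. The coefficients of $X^n$ and $X^0$ in \eqref{identity}
give
$$\psi(w_s)=-c,\qquad \phi(v_0)=-ac .$$
So the linear maps $U\to W$, $(v,w)\mapsto w_s$, and $U\to V$,
$(v,w)\mapsto v_0$, are injective. As $\dim U\geq d$, they are
bijective. Thus $w_s\mapsto v_0$ is a well-defined linear bijection
$W\to V$, and $\phi(v_0)=a\psi(w_s)$.

If $n$ is even, the same two coefficients give $\phi(v_r)=c$ and
$\phi(v_0)=ac$. As before, $v_r\mapsto v_0$ is a linear bijection
$V\to V$, and $\phi(v_0)=a\phi(v_r)$.
\end{proof}

\begin{theorem}\label{odd}
Let $\phi$ and $\psi$ be arbitrary quadratic forms over a field $F$, and
let $L/F$ be an extension of odd degree. If $\phi_L\cong\lambda\psi_L$
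with $\lambda\in L^*$, then
$$\phi\cong N_{F(\lambda)/F}(\lambda)\,\psi .$$
In particular, $\phi_L$ and $\psi_L$ are similar (resp.\ isometric) if
and only if $\phi$ and $\psi$ are.
\end{theorem}

\begin{proof}
\emph{The case $L=F(\lambda)$.} By Theorem \ref{springer}, Witt
decompositions of $\phi$ and $\psi$ remain Witt decompositions over $L$.
So \eqref{type}, applied over $L$, shows that $\phi$ and $\psi$ have the
same type and that $(\phi_\an)_L\cong\lambda(\psi_\an)_L$.
Lemma \ref{key} gives $\phi_\an\cong N_{L/F}(\lambda)\psi_\an$, and we
conclude by \eqref{type} over $F$.

\emph{The case $\lambda=1$.} Since $L/F$ is a tower of simple extensions
of odd degree, we may assume $L=F(\theta)$ with $\theta\neq0$. The
degree $[L:F(\theta^2)]$ is odd and at most $2$, so $L=F(\theta^2)$. As
$\phi_L\cong\psi_L\cong\theta^2\psi_L$, the first case gives
$\phi\cong N_{L/F}(\theta)^2\psi\cong\psi$.

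\emph{The general case.} Put $K=F(\lambda)$. The second case, applied to
$L/K$, gives $\phi_K\cong\lambda\psi_K$. Now apply the first case to
$K/F$.
\end{proof}

\section{Bilinear forms and totally singular quadratic forms over
separable extensions}

In this section, $\chr(F)=2$. For a finite separable extension $L/F$,
the trace $\Tr:L\to F$ is nonzero. Being a sum of field embeddings, it
satisfies $\Tr(x^2)=\Tr(x)^2$. We fix $F$-bases of all spaces and apply
$\Tr$ to vectors and matrices entry by entry. The anisotropy statement
in the next lemma is known, see \cite[Cor.~4.2, Remark 4.3]{h} for other
proofs and for its history.

\begin{lem}\label{values}
Let $\phi$ be a bilinear or totally singular quadratic form on the
$F$-vector space $V$, and let $L/F$ be finite and separable. Then
$\Tr(\phi(v))=\phi(\Tr v)$ for all $v\in V_L$. If $\phi$ is anisotropic,
then so is $\phi_L$.
\end{lem}

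\begin{proof}
For a basis $(e_i)$ of $V$ and $x_i\in L$, we have
$\phi(\sum x_ie_i)=\sum x_i^2\phi(e_i)$, and the formula follows. If
$v\neq 0$, choose $\mu\in L$ with $\Tr(\mu v)\neq 0$. For anisotropic
$\phi$ we get $\Tr(\mu^2\phi(v))=\phi(\Tr(\mu v))\neq 0$, so
$\phi(v)\neq 0$.
\end{proof}

Hoffmann discovered that the factors of similitudes between two bilinear
forms, together with $0$, are closed under addition \cite[Th.~3.2]{h}.
For anisotropic forms there is a simple reason: one can add the
similitudes themselves.

\begin{lem}\label{sum}
Let $\phi$ and $\psi$ be anisotropic bilinear forms, and let
$g_1,\ldots,g_k$ be similitudes from $\psi$ to $\phi$ with factors
$c_1,\ldots,c_k$. Then $h=g_1+\ldots+g_k$ satisfies
$$\phi(hx,hy)=(c_1+\ldots+c_k)\,\psi(x,y).$$
\end{lem}

\begin{proof}
Fix $i\neq j$. Then $S=g_i^{-1}g_j$ is a similitude from $\psi$ to
itself with factor $c=c_j/c_i$. By additivity,
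$\psi(S^2x+cx)=c^2\psi(x)+c^2\psi(x)=0$, so $S^2x=cx$ for all $x$. Hence
$$\psi(x,Sy)=c^{-1}\psi(Sx,S^2y)=\psi(Sx,y).$$
Multiplying by $c_i$, we get $\phi(g_ix,g_jy)=\phi(g_jx,g_iy)$. So the
mixed terms in the expansion of $\phi(hx,hy)$ cancel in pairs.
\end{proof}

\begin{prop}\label{trace}
Let $\phi$ and $\psi$ be two bilinear forms or two totally singular
quadratic forms over $F$, and let $L/F$ be finite and separable. If
$\phi_L\cong\lambda\psi_L$ and $t=\Tr(\lambda)\neq 0$, then
$\phi\cong t\psi$.
\end{prop}

\begin{proof}
For $c\in D(\psi)$ we have $\lambda c\in D(\phi_L)$, and so
$tc=\Tr(\lambda c)\in D(\phi)$ by Lemma \ref{values}. Thus
$tD(\psi)\subseteq D(\phi)$. Since
$\psi_L\cong\lambda^2\psi_L\cong\lambda\phi_L$, we also have
$tD(\phi)\subseteq D(\psi)$, hence
$D(\phi)=t^2D(\phi)\subseteq tD(\psi)$. Therefore $D(\phi)=D(t\psi)$.

By Proposition \ref{class}, this settles the totally singular case, and
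for bilinear forms it remains to show that $\phi_\an\cong t\psi_\an$.
Lemma \ref{values} and the uniqueness in \eqref{bilwitt} give
$(\phi_\an)_L\cong\lambda(\psi_\an)_L$, so we may assume that $\phi$ and
$\psi$ are anisotropic. They remain so over a Galois closure $E$ of
$L/F$.

Let $g$ be the matrix of a similitude from $\psi_L$ to $\phi_L$ with
factor $\lambda$. The Gram matrices have entries in $F$, so for each
$F$-embedding $\sigma:L\to E$, the matrix $\sigma(g)$ is a similitude
from $\psi_E$ to $\phi_E$ with factor $\sigma(\lambda)$. The matrix
$h=\sum_\sigma\sigma(g)=\Tr(g)$ has entries in $F$, and
$\phi(hx,hy)=t\psi(x,y)$ by Lemma \ref{sum}. As $t\psi$ is anisotropic,
$h$ is injective, hence bijective.
\end{proof}

\begin{theorem}\label{sep}
Let $\chr(F)=2$, let $\phi$ and $\psi$ be two bilinear forms or two
totally singular quadratic forms over $F$, and let $L/F$ be separable
and algebraic. Then $\phi_L$ and $\psi_L$ are similar (resp.\ isometric)
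if and only if $\phi$ and $\psi$ are.
\end{theorem}

\begin{proof}
Suppose $\phi_L\cong\lambda\psi_L$. A similitude involves only finitely
many elements of $L$, so we may assume that $L/F$ is finite, say
$L=F(\theta)$. Then $L/F(\theta^2)$ is both separable and purely
inseparable, so $L=F(\theta^2)$ is spanned over $F$ by squares. Hence
there is some $\mu\in L^*$ with $t=\Tr(\mu^2\lambda)\neq 0$. As
$\phi_L\cong\mu^2\lambda\psi_L$, Proposition \ref{trace} gives
$\phi\cong t\psi$. If $\lambda=1$, then $t=\Tr(\mu)^2$ is a square and
$\phi\cong\psi$. The converse implications are clear.
\end{proof}

\begin{remark}
The argument also covers $p$-forms $\sum a_ix_i^p$ in characteristic
$p>0$ \cite[Cor.~5.3]{h}. Proposition \ref{class}(i), Lemma \ref{values}
and the choice of $\mu$ carry over with $p$-th powers in place of
squares. So similarity over $L$ gives $tD(\psi)\subseteq D(\phi)$ for
some $t\in F^*$. Exchanging $\phi$ and $\psi$ shows that both sides have
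the same dimension over $F^p$. They are therefore equal, and
$\phi\cong t\psi$.
\end{remark}

\section{Scharlau's norm principle}

Lemma \ref{key} does not require the forms to stay anisotropic over $K$,
nor $K/F$ to be separable. This is why it also yields the norm
principle. In the proof below, the initial reduction is the classical
one (see \cite[Ch.~VII, Th.~4.3]{lam}), and the use of separability and
of conjugates in the bilinear case follows \cite[\S\S~5, 7]{h}.

\begin{theorem}\label{snp}
For every quadratic or bilinear form $\phi$ over a field $F$ and every
finite extension $L/F$, the norm $N_{L/F}$ maps $G(\phi_L)$ into
$G(\phi)$.
\end{theorem}

\begin{proof}
Let $\lambda\in G(\phi_L)$, $K=F(\lambda)$ and $a=N_{K/F}(\lambda)$.
Then $N_{L/F}(\lambda)=a^{[L:K]}$, which is a square if $[L:K]$ is even.
So we may assume that $[L:K]$ is odd, and it is enough to show that
$a\in G(\phi)$.

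\emph{Quadratic forms.} Theorem \ref{odd}, applied to $L/K$, gives
$\lambda\in G(\phi_K)$. The forms $\phi_K$ and $(\phi_\an)_K$ have the
same anisotropic part, so $\lambda\in G((\phi_\an)_K)$ by \eqref{type}.
Apply Lemma \ref{key} with both forms equal to $\phi_\an$. For either
parity of $[K:F]$, we get $a\in G(\phi_\an)=G(\phi)$.

\emph{Bilinear forms.} In characteristic not $2$ this is the previous
case, so let $\chr(F)=2$. If $D(\phi)=\{0\}$, then $\phi$ is a sum of
copies of $\MM(0)$ and $G(\phi)=F^*$. Assume $D(\phi)\neq\{0\}$. The
extension $L/K$ has odd degree and is thus separable, so
$\lambda\in G(\phi_K)$ by Theorem \ref{sep}. Hence $\lambda$ is a
quotient of two nonzero values of $\phi_K$. These values are $F$-linear
combinations of squares in $K$, so they lie in $F(\lambda^2)$. It
follows that $F(\lambda)=F(\lambda^2)$. The minimal polynomial of
$\lambda$ therefore does not lie in $F[X^2]$, that is, $K/F$ is
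separable.

Let $E$ be a Galois closure of $K/F$. Applying the $F$-embeddings
$K\to E$ to a similitude with factor $\lambda$, we see that $G(\phi_E)$
contains all conjugates of $\lambda$, and hence their product $a$. Thus
$\phi_E\cong(a\phi)_E$, and Theorem \ref{sep} gives $\phi\cong a\phi$.
\end{proof}

\begin{thebibliography}{EKM}

\bibitem[BQ]{bqm} J.~Black and A.~Qu\'eguiner-Mathieu,
\emph{Involutions, odd degree extensions and generic splitting},
Enseign. Math. \textbf{60} (2014), 377--395.

\bibitem[EKM]{ekm} R.~Elman, N.~Karpenko and A.~Merkurjev,
\emph{The algebraic and geometric theory of quadratic forms},
Amer. Math. Soc. Colloq. Publ. \textbf{56}, Providence, RI, 2008.

\bibitem[GN]{gn} P.~Gille and E.~Neher,
\emph{Quadratic spaces and orthogonal groups over semilocal rings},
preprint (2026), arXiv:2606.30057.

\bibitem[H]{h} D.~W.~Hoffmann,
\emph{Similarity of quadratic and symmetric bilinear forms in
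characteristic $2$}, arXiv:2006.04741 (2020).

\bibitem[L]{lam} T.~Y.~Lam,
\emph{Introduction to quadratic forms over fields},
Grad. Stud. Math. \textbf{67}, Amer. Math. Soc., Providence, RI, 2005.

\bibitem[M]{m} J.~Milnor,
\emph{Symmetric inner products in characteristic $2$}, in: Prospects in
mathematics, Ann. of Math. Studies \textbf{70}, Princeton Univ. Press,
1971, 59--75.

\bibitem[Si]{si} A.~S.~Sivatski,
\emph{Similarity of quadratic forms and related problems},
J. Pure Appl. Algebra \textbf{223} (2019).

\bibitem[Sp]{sp} T.~A.~Springer,
\emph{Sur les formes quadratiques d'indice z\'ero},
C. R. Acad. Sci. Paris \textbf{234} (1952), 1517--1519.

\end{thebibliography}

\end{document}
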